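\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\begin{document}

\begin{center}
{\large\bfseries Counting two-element Markov partitions\\ without connectedness}
\end{center}
\begin{center}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A hyperbolic automorphism of the two-dimensional torus is known to have
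$\lfloor (k+l+m+n)/2\rfloor$ nonequivalent Markov partitions into two connected
rectangles (Berg partitions) with connectivity matrix $(k,l,m,n)$.
We allow the two rectangles to be disconnected. We find all such partitions with
polygonal boundary and count them by a closed formula. We also count the
partitions which are connected in one direction. With no assumption on the shape,
we prove that the connectivity matrix is conjugate to the dynamics, and that the
Berg partitions are the only ones exactly when the matrix has a zero entry.
\end{abstract}

\section{Introduction}

A Markov partition turns a hyperbolic system into a finite graph.
In the construction of Adler and Weiss \cite{A-W} for automorphisms of $\T^2$
the elements are ordinary parallelograms. In the general theory of Sinai \cite{Si}
and Bowen \cite{Bo} an element is the product of a stable set and an
unstable set, and neither factor has to be connected.

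Siemaszko and Wojtkowski \cite{S-W1} gave the name {\it Berg partition} to a
Markov partition of $\T^2$ into two parallelograms. They proved that, up to
homeomorphisms commuting with the dynamics, there are
$\lfloor (k+l+m+n)/2\rfloor$ Berg partitions with the connectivity matrix
$C=\mat klmn$. In this paper we keep two elements and give up connectedness.

This brings no new matrices. The connectivity matrix of an arbitrary two-element
Markov partition is, up to sign and transposition, conjugate to the automorphism
(Theorem~\ref{conj}). It does bring new partitions.

Our main result concerns {\it polygonal} partitions, in which each of the two
elements is a finite union of parallelograms. We show that their shapes are
indexed by pairs of Young diagrams (Theorem~\ref{shapes}), and we obtain a closed
formula for their number (Theorem~\ref{main}). The formula of \cite{S-W1} is the
contribution of the pair of empty diagrams. The other terms can be much larger.
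The automorphism $\mat N110$ has about $N^3/12$ Berg partitions, and about
$N2^{N-1}$ polygonal ones.

In the last section we turn to fractal boundaries. We characterize the polygonal
partitions by the invertibility of a matrix over a group ring, and we count the
partitions whose elements are connected in the unstable direction. It follows that
the count of \cite{S-W1} includes all two-element Markov partitions if and only if
$C$ has a zero entry. For a positive $C$ we have not found the number of all
two-element Markov partitions, and we do not know whether it is finite.

We now describe the earlier work. The conjugacy theorem for two connected
rectangles is due to Snavely \cite{Sn}, and the existence of partitions with a
prescribed matrix to Adler \cite{Ad} and Manning \cite{M}. Partitions into two
parallelograms were also classified in \cite{A-K-K} and \cite{Kl}. A second proof
of the count of Berg partitions is given in \cite{S-W2}, where it is matched with
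S\'e\'ebold's count of Sturmian substitutions \cite{Se}. Our Lemma~\ref{slide} is
a variant of that proof.

The proof of Theorem~\ref{conj} uses the eigenfunction argument for bounded
remainder sets from \cite{F-K-S}. Lemma~\ref{holes} adapts to disconnected tiles
the cancellation argument behind the factorization of invertible substitutions
\cite{W-W}. Theorem~\ref{unit} extends the known link between invertible
substitutions and connected Rauzy fractals \cite{E-I}. The partitions counted in
Theorem~\ref{words} are the familiar ones built from Rauzy fractals, and their
existence is quoted from \cite{B-D}, \cite{H-S}, \cite{I-R}.

\section{Rectangular partitions of the torus}\label{sec2}

Let $L\subset\R^2$ be a lattice of covolume $1$, and $\T^2=\R^2/L$. We write points
as $z=(z^s,z^u)$, and the automorphism as
\[
Dz=(\mu z^s,\lambda z^u),\qquad DL=L,\qquad |\lambda|>1,\quad |\mu|=1/|\lambda| .
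\]
Let $\epsilon=\pm1$ be the sign of $\lambda$. A vector of $L$ is determined by
either of its coordinates, and we denote the two projections of $L$ by $L^s$ and
$L^u$. The sum of the entries of a matrix $M$ is $\|M\|$. Two sets {\it overlap}
if their interiors meet.

\begin{definition}
A {\it rectangle} is a set $R=S\times U$ whose {\it sides} $S,U\subset\R$ are
nonempty and compact, are the closures of their interiors, and have boundaries of
measure zero. A {\it partition} is a tiling of the plane by the $L$-translates of
finitely many rectangles $R_i=S_i\times U_i$. It is {\it polygonal} if all the
sides are finite unions of intervals.
\end{definition}

A partition is thus the collection of tiles, and it does not change when $R_i$ is
replaced by an $L$-translate.

\begin{definition}
We write $\PP\preceq\PP'$ if $S'\subset S$ and $U'\supset U$ whenever a tile
$S\times U$ of $\PP$ overlaps a tile $S'\times U'$ of $\PP'$.
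We call $\PP$ a {\it Markov partition} if $\PP\preceq D\PP$. Two Markov partitions
are {\it equivalent} if one is taken into the other by a lift of a homeomorphism of
$\T^2$ commuting with $D$.
\end{definition}

Such homeomorphisms are affine \cite{A-P}. The relation $\preceq$ is transitive,
and it is reversed when the two axes are exchanged. Exchanging the axes and
replacing $D$ by $D^{-1}$ therefore preserves the Markov property. We refer to this
as {\it duality}.

Let $\Lambda=\Z[L]$ be the group ring, with monomials $[d]$, $d\in L$. It is a
unique factorization domain, and its units are $\pm[d]$.
For $g=\sum g_d[d]$ put
\[
g^u=\sum g_d\,\delta_{d^u},\qquad g^s=\sum g_d\,\delta_{-d^s},\qquad
g^D=\sum g_d[Dd].
\]
The first two maps embed $\Lambda$ in the convolution ring $\Z[\R]$ of finite
integer combinations of point masses, which has no zero divisors. For a column
$f=(f_1,f_2)^T$ let $f^\perp=(f_2,-f_1)$. For any $2\times2$ matrix $G$ we have
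\begin{equation}\label{perp}
(Gf)^\perp G=(\det G)\,f^\perp .
\end{equation}

Suppose that $\PP\preceq\PP'$, and let $G_{ij}\in\Lambda$ be the sum of $[d]$ over
all $d$ such that $R_i'$ overlaps $R_j+d$. The horizontal sides of the tiles
overlapping $R_i'$ all contain $S_i'$, so their vertical sides tile $U_i'$.
Together with the dual statement this gives, almost everywhere,
\begin{equation}\label{sub}
\one_{U_i'}=\sum_j G_{ij}^u*\one_{U_j},\qquad
\one_{S_j}=\sum_i G_{ij}^s*\one_{S_i'} .
\end{equation}
For a Markov partition, with $R_i'=DR_i$, we call this matrix the {\it digit matrix}
and denote it by $B$. (Its Fourier transform is the Fourier matrix of \cite{B-G}.)
The number $c_{ij}$ of terms in $B_{ij}$ is the entry of the
{\it connectivity matrix} $C$.

If all tiles are connected, let $H$ and $V$ be the unions in $\T^2$ of their
horizontal and vertical edges. For two such partitions
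\begin{equation}\label{spines}
\PP\preceq\PP'\iff H'\subset H\ \text{ and }\ V\subset V'.
\end{equation}
Indeed, either condition says that no vertical edge of $\PP$ enters the interior of
a tile of $\PP'$, and no horizontal edge of $\PP'$ enters the interior of a tile
of $\PP$.

We need the following facts from \cite[Sections 2 and 3]{S-W1}.
The {\it bi-fan} $\F$ is the set of bases $\{(v,p),(-u,q)\}$ of $L$ with positive
{\it widths} $u,v$ and {\it heights} $p,q$. It is ordered like $\Z$, and a later
basis consists of nonnegative combinations of an earlier one. The successor of a
basis is obtained by adding the narrower vector to the wider one, and the
predecessor by subtracting the lower vector from the higher one. Going forward, the
widths decrease to $0$. The map $\epsilon D$ shifts $\F$ forward.

A {\it bi-partition} with the above basis is any translate of the partition given
by $[0,u]\times[0,p]$ and $[-v,0]\times[0,q]$. For these two rectangles
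$H=[-v,u]\times\{0\}$ and $V=\{0\}\times[0,p+q]$. The two segments meet in $\T^2$
exactly at their four endpoints. From left to right, the lower end of $V$ cuts $H$
into the lengths $v,u$, and the upper end cuts it into the lengths $u,v$.
The image of a bi-partition under $D$ is a bi-partition, whose basis is moved by
$\epsilon D$. A {\it Berg partition} is a Markov bi-partition.

\begin{lemma}\label{slide}
Let $\B,\B'$ be bi-partitions, and let the basis of $\B'$ be expressed in the basis
of $\B$ by a nonnegative matrix $M$. Then $\B\preceq\B'+c$ for exactly $\|M\|-1$
points $c\in\T^2$.
\end{lemma}

\begin{proof}
The points $c$ with $V\subset V'+c$ form a vertical segment. As $c$ runs through
it, the upper end $z_c$ of $V'+c$ runs through a segment $W$ of length $|V'|-|V|$,
which starts at the upper end of $V$.

At the two extreme positions either the upper or the lower ends of $V$ and $V'+c$
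coincide. Since $u'\le u$ and $v'\le v$, we then have $H'+c\subset H$. At the other
positions the relative interior of $H'+c$ avoids $V$, hence it avoids the ends of
$H$, and it contains $z_c$. So in all cases $H'+c\subset H$ if and only if
$z_c\in H$.

The points of $W\cap H$ cut $W$ into segments of lengths $p$ and $q$. The length
of $W$ is an integer combination of $p$ and $q$ with the sum of coefficients
$\|M\|-2$. As $p/q$ is irrational, this is the number of the segments.
\end{proof}

\section{Two-element Markov partitions and the bi-fan}\label{sec3}

From now on a Markov partition has two elements $R_1,R_2$, and
\[
u=|S_1|,\quad v=|S_2|,\quad p=|U_1|,\quad q=|U_2|,\qquad up+vq=1 .
\]

\begin{theorem}\label{conj}
For any two-element Markov partition and one choice of the sign, the vectors
$e_1=(\pm v,p)$, $e_2=(\mp u,q)$ form a basis of $L$. In this basis $\epsilon D$
is represented by $C^T$, that is, $\epsilon De_i=c_{i1}e_1+c_{i2}e_2$.
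\end{theorem}

\begin{proof}
By \eqref{sub}, $(p,q)^T$ and $(u,v)$ are right and left eigenvectors of $C$ with
the eigenvalue $|\lambda|$. This number is a quadratic irrational, so the other
eigenvalue is $\epsilon\mu$. Let $\omega$ be its right eigenvector. Then
$(u,v)\omega=0$.

Almost every vertical line is tiled, for each $r\ge0$, by the vertical sides of the
tiles of $D^r\PP$ which meet it. Call them pieces of level $r$. For an interval $I$
let $n(I)=(n_1,n_2)$ count the pieces of level $0$, of either type, contained in
$I$. Group them into maximal pieces contained in $I$. A maximal piece of level $r$
lies within the distance $O(|\lambda|^r)$ of an end of $I$, and its measure is at
least $|\lambda|^r\min(p,q)$. So the number of such pieces is bounded, uniformly in
$r$ and $I$. Each contributes a row of $C^r$ to $n(I)$, and hence $O(|\mu|^r)$ to
$n(I)\omega$. Thus $n(I)\omega=O(1)$. Also $n_1p+n_2q=|I|+O(1)$, and we conclude
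that $n(I)=|I|(u,v)+O(1)$.

Let $n(z,t)$ be the number of $d\in L$ with $z^s\in S_1+d^s$ and
$z^u\le d^u<z^u+t$. By the above,
\[
\Theta(z)=\limsup_{t\to\infty}\,\bigl(n(z,t)-ut\bigr)
\]
is an almost everywhere finite measurable function on $\T^2$. It satisfies
$\Theta(z+(0,t))\equiv\Theta(z)+ut \pmod 1$. So $\exp(2\pi i\Theta)$ is an
eigenfunction of the vertical flow with the frequency $u$. The characters of $\T^2$
are $\exp 2\pi i(d^sz^u-d^uz^s)$, $d\in L$, and therefore $u\in L^s$. In the same
way $v\in L^s$, and by duality $p,q\in L^u$.

Let $e_1,e_2\in L$ have the heights $p,q$. The vectors $\epsilon De_i$ and
$c_{i1}e_1+c_{i2}e_2$ have the same height, so they are equal. Hence
$(e_1^s,e_2^s)^T$ is a multiple of $\omega$, and $(e_1^s,e_2^s)=\kappa(v,-u)$ with
$\kappa\ne0$. The determinant of $e_1,e_2$ is $\kappa(vq+up)=\kappa$, so $\kappa$ is
an integer. Since $u,v\in L^s$, both $e_i$ are divisible by $\kappa$ in $L$. Then
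$\kappa^2$ divides $\kappa$, and $\kappa=\pm1$.
\end{proof}

In particular the connectivity matrices are those of Berg partitions. We fix one of
them, $C=\mat klmn$, together with a basis $e_1,e_2$ as in the theorem. We have
$l,m\ge1$, because the eigenvalues of $C$ are irrational. After ordering the
rectangles, and reversing the horizontal axis if necessary, we may assume that
\[
e_1=(v,p),\qquad e_2=(-u,q),\qquad p>q .
\]
Call a Markov partition {\it normalized} if its basis is this one.

Any Markov partition with the matrix $C$ is equivalent to a normalized one, because
the automorphism taking its basis to $e_1,e_2$ commutes with $D$. An equivalence
between normalized partitions preserves vertical lengths, so it has the form
$z\mapsto\pm z+t$ with $t\in\widehat L=(D-I)^{-1}L$. Let a {\it translation class}
be an orbit of $\widehat L$ on the normalized partitions. For any family of
partitions closed under equivalence, the number of nonequivalent ones with the
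matrix $C$ is then
\begin{equation}\label{half}
\tfrac12\bigl(\#\{\text{translation classes}\}
+\#\{\text{translation classes fixed by }-I\}\bigr).
\end{equation}

We attach to $C$ the integers
\[
a=\lfloor v/u\rfloor\ge0,\qquad b=\lfloor p/q\rfloor\ge1,
\]
and, with $E=\mat1101$, the matrix
\[
M=\left[\begin{array}{cc}k_0&l_0\\m_0&n_0\end{array}\right]=E^{-b}\,C\,E^{-a}.
\]

\begin{lemma}\label{nonneg}
The matrix $M$ is nonnegative, and $|\lambda|>a$.
\end{lemma}

\begin{proof}
The bases $\{e_1+re_2,e_2\}$, $-b\le r\le a$, are consecutive in $\F$. The map
$\epsilon D$ shifts this block forward, to a block of bases containing
$\epsilon De_2\ne e_2$. The two blocks have at most one basis in common. Hence the
first basis of the new block does not precede the last basis of the old one, which
says that $M\ge0$. Now $n=am+n_0\ge a$, and $|\lambda|q=mp+nq>aq$.
\end{proof}

\section{Polygonal partitions of hyperbolic toral automorphisms}\label{sec4}

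For a finite union of intervals $U$ let $\partial U\in\Z[\R]$ be the derivative of
$\one_U$. Given $f=(f_1,f_2)^T\in\Lambda^2$, we denote by $\PP(f)$ the partition
with
\[
\partial U_1=f_1^u,\quad \partial U_2=f_2^u,\quad
\partial S_1=f_2^s,\quad \partial S_2=-f_1^s,
\]
if there is one. Multiplying $f_1$ or $f_2$ by a monomial translates $\PP(f)$.
The bi-partition with the basis $w_1=(v,p)$, $w_2=(-u,q)$ has $f_i=1-[w_i]$.

\begin{lemma}\label{poly}
A normalized polygonal Markov partition is a translate of some $\PP(f)$, and the
determinant of its digit matrix is a unit.
\end{lemma}

\begin{proof}
Call $g\in\Lambda^2$ a relation if $g_1^s*\partial S_1+g_2^s*\partial S_2=0$.
Group the atoms of $\partial U_i$ by cosets of $L^u$, so that
$\partial U_i=\sum_\gamma\delta_\gamma*g_{\gamma,i}^u$. The sum of the indicator
functions of all tiles has no jump across the horizontal line of height $\gamma$.
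This says that $g_\gamma$ is a relation. Any two relations are proportional, so
all of them are multiples of a single coprime pair $f$. Thus
$\partial U_i=\eta*f_i^u$ for some $\eta\in\Z[\R]$.

By the second equation in \eqref{sub}, $Bf$ is a relation for the sides $\mu S_1,\mu S_2$.
Hence $Bf=\kappa f^D$ with $\kappa\in\Lambda$. The first equation in \eqref{sub}
now gives
\[
\eta^\lambda=\pm\,\kappa^u*\eta,
\]
where $\eta^\lambda$ is the image of $\eta$ under the multiplication by $\lambda$.
Let $\Gamma$ be the $\Z[\lambda]$-module generated by $L^u$ and the support of
$\eta$. It is a free abelian group of finite rank, and $\lambda\Gamma=\Gamma$.
So $\eta$ and $\eta^\lambda$ have equally many prime factors in $\Z[\Gamma]$, and
$\kappa$ is a unit. Then their supports have the same diameter, which must be $0$.
The coefficients of $\partial U_i$ are $\pm1$, so $\eta=\pm\delta_\gamma$.

After a translation, and a change of the sign of $f$, we have
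$\partial U_i=f_i^u$. Dually, $\partial S_i=g_i^s$ for a coprime row $g$ such that
$g^DB$ is a unit multiple of $g$. Since $f$ is a relation, $g_1f_1+g_2f_2=0$, so
$g=\pm[d]f^\perp$. A horizontal translation removes $[d]$. The first moment of
$f_i^u$ is $-e_i^u$, so that of $f_2^s$ is $e_2^s=-u$, and the sign is plus.
Finally \eqref{perp} shows that $\det B$ is a product of two units.
\end{proof}

The next lemma is the key step of the classification.

\begin{lemma}\label{holes}
In a polygonal Markov partition one of the vertical sides, $U_j$, is an interval.
The other one, $U_i$, is obtained from its convex hull by deleting $\tau\ge0$
nonoverlapping translates of $U_j$ by elements of $L^u$. The numbers
$|U_i|+\tau|U_j|$ and $|U_j|$ are the heights of a basis in $\F$.
\end{lemma}

\begin{proof}
We may assume that the partition $\PP$ is a translate of $\PP(f)$, and we replace
$U_1,U_2$ by their translates with $\partial U_i=f_i^u$. Multiplying $f_i$ by
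monomials, we make the convex hull of $U_i$ equal to $[0,r_i]$.

{\it Step 1. There is a bi-partition $\B$ with $\PP\preceq\B$.}
Take $N$ so large that all gaps of $\lambda^NU_1,\lambda^NU_2$ are longer than
$r_1$ and $r_2$. Let $\Q$ consist of the connected components of the tiles of
$D^N\PP$. Then $\PP\preceq\Q$. By Lemma~\ref{poly} the vertical edges of $\Q$ lie
on one vertical line in $\T^2$, hence in a segment $V_0$. Let $H_0$ be one
horizontal edge of $\Q$. For a bi-partition far enough in the bi-fan, the
conditions $V_0\subset V+c$ and $H+c\subset H_0$ confine $c$ to an arbitrarily long
vertical segment, and to a horizontal segment longer than $|H_0|/2$. These two
segments meet in $\T^2$, by the minimality of the vertical flow. Now apply
\eqref{spines}.

{\it Step 2. Good pairs.}
A row $T\in\Lambda^2$ with nonnegative coefficients describes a finite collection
of translates of $U_1$ and $U_2$. The equation $Tf=1-[w]$ says that they tile
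$[0,w^u]$. Call a pair $T_1,T_2$ of such rows {\it good} if $T_if=1-[w_i]$, where
$\{w_1,w_2\}\in\F$, and if the two tilings
\[
T_{12}=T_1+[w_1]T_2,\qquad T_{21}=T_2+[w_2]T_1
\]
of $[0,w_1^u+w_2^u]$ satisfy
\begin{equation}\label{flip}
T_{12}-T_{21}=\pm[d]f^\perp\quad\text{for some }d\in L .
\end{equation}
Let $G$ be the matrix of the relation $\PP\preceq\B$, and $f'=(1-[w_1],1-[w_2])^T$,
where $w_1,w_2$ is the basis of $\B$. Differentiating \eqref{sub}, we find that
$Gf$ and $f'^{\perp}G$ are monomial multiples of $f'$ and $f^\perp$. So the rows of
a monomial multiple of $G$ are a good pair.

The heights $y_i=w_i^u$ are nonnegative integer combinations of $p$ and $q$. We can
therefore choose a good pair with the least $y_1+y_2$. We number it so that
$y_1>y_2$, and put $y_0=d^u$.

{\it Step 3. The least good pair.}
By \eqref{flip} the two tilings differ only in tiles contained in
$[y_0,y_0+r_1+r_2]$. The extreme terms of $f_i^u$ are $\delta_0$ and
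$-\delta_{r_i}$. So for a suitable choice of $\{i,j\}=\{1,2\}$
\[
U_i+y_0,\ \ U_j+y_0+r_i\ \in T_{12},\qquad
U_j+y_0,\ \ U_i+y_0+r_j\ \in T_{21}.
\]
If $y_0\ge y_2$, then all tiles of $T_2$ belong to $T_{12}$, and
$T_1=T_2+[w_2]T_1'$ with $T_1'\ge0$. If $y_0+r_1+r_2\le y_1$, then all tiles of
$[w_1]T_2$ belong to $T_{21}$, and $T_1=T_1'+[w_1-w_2]T_2$ with $T_1'\ge0$. In both
cases $T_1'f=1-[w_1-w_2]$, and the left side of \eqref{flip} for $T_1',T_2$ differs
from that for $T_1,T_2$ by a monomial factor. This would be a smaller good pair.
Hence
\[
y_0<y_2<y_1<y_0+r_1+r_2 .
\]

No tile of $T_{12}$ has points on both sides of $y_1$. The tile $U_i+y_0$ begins
below $y_1$, and the tile $U_j+y_0+r_i$ ends above $y_1$. So $y_0+r_i=y_1$, and the
lowest tile of $T_2$ is $U_j$. In the same way $T_{21}$ shows that $y_0+r_j=y_2$,
and that the lowest tile of $T_1$ is $U_i$. The tilings $T_{12}$ and $T_{21}$ thus
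differ already at $0$. Therefore $y_0=0$, $r_i=y_1$ and $r_j=y_2$.

The interval $[0,y_2]$ is too short to contain a copy of $U_i$, or two
nonoverlapping copies of $U_j$. So $U_j=[0,y_2]$. Likewise $T_1$ contains only one
copy of $U_i$, with the convex hull $[0,y_1]$, and its gaps are filled with copies
of $U_j$.
\end{proof}

We can now list the shapes. Let $\N=\{0,1,\dots\}$. Call a set $A\subset\Z$ a
{\it diagram} if $A\setminus\N$ and $\N\setminus A$ are finite and have the same
size. (This is the usual coding of Young diagrams, with $\N$ the empty one.)
With $X=[e_1]$ and $Y=[e_2]$ put
\[
\alpha(A)=-\min A,\qquad \beta(A)=1+\max(\Z\setminus A),\qquad
P_A=(1-Y)\sum_{r\in A}Y^r\in\Lambda .
\]
For a pair of diagrams $A,A'$ we write $\alpha,\beta,\alpha',\beta'$ for these
numbers. The pair is {\it admissible} if
\[
\sigma:=\beta+\alpha'\le b,\qquad \tau:=\alpha+\beta'\le a .
\]
To such a pair we assign $f_1=P_A-XP_{A'}$ and $f_2=1-Y$. Then
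\[
f_1=Y^{-\alpha}(1-XY^{\tau})-h_+f_2=Y^{\beta}(1-XY^{-\sigma})+h_-f_2,
\]
where
\[
h_+=\sum_{r\notin A,\ r\ge-\alpha}Y^r+X\sum_{r\in A',\ r<\beta'}Y^r,\qquad
h_-=\sum_{r\in A,\ r<\beta}Y^r+X\sum_{r\notin A',\ r\ge-\alpha'}Y^r
\]
have $\tau$ and $\sigma$ terms. By admissibility
\[
\B_+=\PP\bigl(Y^{-\alpha}(1-XY^\tau),\,f_2\bigr),\qquad
\B_-=\PP\bigl(Y^{\beta}(1-XY^{-\sigma}),\,f_2\bigr)
\]
are bi-partitions, with the bases $\{e_1+\tau e_2,e_2\}$ and
$\{e_1-\sigma e_2,e_2\}$.

The first rectangle of $\B_+$ is $R_1^+=[0,u]\times[-\alpha q,\,p+\beta'q]$.
Since $\beta q<p-\alpha'q$, the strips $[0,u]\times([0,q]+d^u)$, with $[d]$ a term
of $h_+$, lie in $R_1^+$ and do not overlap. Cut each of them out, translate it by
$-d$, and join it to the second rectangle $R_2^+$. The result is the partition
$\PP_{A,A'}=\PP(f)$. Dually, the same partition is obtained by cutting $\sigma$
vertical strips out of the second rectangle of $\B_-$. By construction
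\begin{equation}\label{sandwich}
\B_-\preceq\PP_{A,A'}\preceq\B_+ .
\end{equation}
The vertical side of $R_1^+$ is the convex hull of $U_1$, and the horizontal side
of $R_2^-$ is the convex hull of $S_2$. So $\B_\pm$ are determined by $\PP_{A,A'}$.

\begin{theorem}\label{shapes}
Every normalized polygonal Markov partition is a translate of $\PP_{A,A'}$ for
exactly one admissible pair of diagrams.
\end{theorem}

\begin{proof}
Take $f$ from Lemma~\ref{poly}, and $i,j,\tau$ from Lemma~\ref{holes}. If $\tau=0$,
then $f_1$ and $f_2$ are binomials, and we have the bi-partition $\PP_{\N,\N}$.

Let $\tau\ge1$. Then $f_i$ is not a binomial, so $S_j$ is not an interval. By the
dual of Lemma~\ref{holes}, $S_j$ is obtained from its convex hull by deleting
$\sigma\ge1$ translates of $S_i$ by elements of $L^s$. The two lemmas also give
\[
\{e_i+\tau e_j,e_j\}\in\F,\qquad \{e_i-\sigma e_j,e_j\}\in\F .
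\]
As $p>q$, this forces $i=1$, $j=2$, $\sigma\le b$ and $\tau\le a$. After
multiplying by monomials we have $f_2=1-Y$ and
\[
f_1=1-XY^\tau-h(1-Y)=[d](1-XY^{-\sigma})+h'(1-Y),
\]
where $h,h'$ have nonnegative coefficients and $h$ has $\tau$ terms. Reduction
modulo $1-Y$ shows that $[d]=Y^\rho$ for an integer $\rho$. Hence
\[
h+h'=\frac{1-Y^\rho}{1-Y}+X\,\frac{Y^{\rho-\sigma}-Y^\tau}{1-Y}.
\]
By positivity $0\le\rho\le\sigma+\tau$ and $h=h_0+Xh_1$, where $h_0$ is a part of
the sum $1+\dots+Y^{\rho-1}$ and $h_1$ is a part of
$Y^{\rho-\sigma}+\dots+Y^{\tau-1}$. Let $h_0$ have $r$ terms, so that $h_1$ has
$\tau-r$. The series
\[
Y^{-r}\Bigl(\sum_{t\ge0}Y^t-h_0\Bigr),\qquad
Y^{-r}\Bigl(\sum_{t\ge\tau}Y^t+h_1\Bigr)
\]
are then the generating series of two diagrams $A,A'$, and
$Y^{-r}f_1=P_A-XP_{A'}$. Moreover $\alpha\le r$, $\beta\le\rho-r$,
$\alpha'\le r-\rho+\sigma$ and $\beta'\le\tau-r$, so the pair is admissible.

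Conversely, the shape of $U_1$ determines $f_1$ up to a monomial. The terms of
$f_1$ fall into two cosets of $\Z e_2$, with the sums of coefficients $1$ and $-1$.
This determines the two sets up to a common shift, and only one shift of a set is a
diagram.
\end{proof}

\section{Polygonal partitions with a fixed connectivity matrix $C$}\label{sec5}

It remains to find which translates of these shapes are Markov. The translate
$\PP+t$ is Markov if and only if $\PP\preceq D\PP+c$, where $c=(D-I)t$. The only
translations preserving $\PP$ are those from $L$. So the translation classes of a
given shape correspond one-to-one to the points $c\in\T^2$ with
$\PP\preceq D\PP+c$. Their connectivity matrix is $C$, since an integer matrix is
determined by its value on $(p,q)^T$.

\begin{proposition}\label{crit}
For $\PP=\PP_{A,A'}$ we have $\PP\preceq D\PP+c$ if and only if
$\B_+\preceq D\B_-+c$. The number of such $c\in\T^2$ is
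$\|E^{-\sigma}CE^{-\tau}\|-1$.
\end{proposition}

\begin{proof}
The ``if'' part follows from \eqref{sandwich}. For the converse we claim that
$\PP\preceq\Q$ implies $\B_+\preceq\Q$, provided that every gap in a vertical side
of $\Q$ is longer than all gaps of $U_1$.

Let a tile $R'=S'\times U'$ of $\Q$ overlap $R_1^+=S_1\times U_1^+$, and let
$(x,y)$ be a generic point of the intersection. Some tile $S''\times U''$ of $\Q$,
with $x\in S''$, overlaps $R_1$. Then $S''\subset S_1$ and $U''\supset U_1$. By the
assumption on the gaps, $U''\supset U_1^+$. This tile contains $(x,y)$, so it is
$R'$, and the required inclusions hold.

Now let $R'$ overlap $R_2^+=S_2^+\times U_2$. It overlaps $R_2$, so $U'\supset U_2$
and $S'\subset S_2$. If $S'\not\subset S_2^+$, then $R'$ overlaps one of the strips
joined to $R_2^+$, and hence a translate $R_1^+-d$. By the previous case
$S'\subset S_1-d^s$. This is impossible, because $S_1-d^s$ does not overlap
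$S_2^+$. The claim is proved.

The gaps of $U_1$ have lengths between $q$ and $aq$, and $|\lambda|>a$ by
Lemma~\ref{nonneg}. So the claim applies to $\Q=D\PP+c$, and gives
$D^{-1}(\B_+-c)\preceq\PP$. The horizontal sides of $D^{-1}(\B_+-c)$ have no gaps.
The dual claim therefore gives $D^{-1}(\B_+-c)\preceq\B_-$, as required.

The basis of $D\B_-$ is expressed in the basis of $\B_+$ by the matrix
$E^{-\sigma}CE^{-\tau}=E^{b-\sigma}ME^{a-\tau}$. It is nonnegative by
Lemma~\ref{nonneg}, and Lemma~\ref{slide} gives the count.
\end{proof}

Put $\theta=1$ if $\|C\|$ is even, $\theta=0$ if it is odd, and
\[
\pi(r,r')=\binom{\lfloor r/2\rfloor+\lfloor r'/2\rfloor}{\lfloor r/2\rfloor}.
\]

\begin{theorem}\label{main}
The number of nonequivalent polygonal Markov partitions with the $2\times2$
connectivity matrix $C$ is $\frac12\bigl(K+\theta\,\pi(a,b)\bigr)$, where
\[
K=\binom{a+b}{a}\Bigl((a+1)k_0+(b+1)n_0+(a+b+1)m_0
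+\Bigl(1+\frac{ab}{a+b}\Bigr)(l_0-1)\Bigr).
\]
Exactly $\lfloor\|C\|/2\rfloor$ of them are Berg partitions. There are no others if
and only if $a=0$.
\end{theorem}

\begin{proof}
Let $\nu(\sigma,\tau)$ be the number of pairs of diagrams with given $\sigma,\tau$.
By Theorem~\ref{shapes} and Proposition~\ref{crit}, the number of translation
classes is the sum over $\sigma\le b$, $\tau\le a$ of
\[
\nu(\sigma,\tau)\bigl((a-\tau+1)k_0+(b-\sigma+1)n_0
+(a-\tau+1)(b-\sigma+1)m_0+l_0-1\bigr).
\]
The diagram $\N$ has $\alpha=\beta=0$. Any other diagram has $\alpha,\beta\ge1$,
and there are $\binom{\alpha+\beta-2}{\alpha-1}$ diagrams with given values. With
$\Delta=1-\xi-\eta$ this gives
\[
\sum\nu(\sigma,\tau)\,\xi^\sigma\eta^\tau
=\Bigl(1+\frac{\xi\eta}{\Delta}\Bigr)^2=\frac{(1-\xi)^2(1-\eta)^2}{\Delta^2}.
\]
So the total weights of $k_0$, $n_0$, $m_0$ and $l_0-1$ are the coefficients of
$\xi^b\eta^a$ in
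\[
\frac1\Delta+\frac{\eta}{\Delta^2},\qquad
\frac1\Delta+\frac{\xi}{\Delta^2},\qquad
\frac1{\Delta^2},\qquad
\frac1\Delta+\frac{\xi\eta}{\Delta^2}.
\]
They are $\binom{a+b}a$ times $a+1$, $b+1$, $a+b+1$ and $1+\frac{ab}{a+b}$. Thus
there are $K$ translation classes.

Next we find the classes fixed by $-I$. Let $A^*=\{-1-r: r\notin A\}$. Then
$P_A(Y^{-1})=P_{A^*}(Y)$, so $-\PP_{A,A'}$ is a translate of $\PP_{A'^*,A^*}$. The
symmetric shapes are those with $A'=A^*$. For them $\tau=2\alpha$ and
$\sigma=2\beta$. They correspond to the diagrams with
$\alpha\le\lfloor a/2\rfloor$ and $\beta\le\lfloor b/2\rfloor$, and there are
$\pi(a,b)$ of these.

Translate a symmetric shape so that $\PP=-\PP$. Then also $\B_\pm=-\B_\pm$, and
$-I$ acts on the translation classes by $c\mapsto-c$. This map reverses the
vertical segment from the proof of Lemma~\ref{slide}, so it fixes at most one
class. Since $\sigma$ and $\tau$ are even, the number of the classes of this shape
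is congruent to $\|C\|-1$ modulo $2$. Hence exactly $\theta$ classes are fixed,
and the formula follows from \eqref{half}.

The Berg partitions come from $A=A'=\N$, which contributes
$\frac12(\|C\|-1+\theta)=\lfloor\|C\|/2\rfloor$. For $a=0$ this is the only
admissible pair. For $a\ge1$ there is an admissible pair with $\sigma=\tau=1$, and
it contributes at least one class.
\end{proof}

The condition $a=0$ means that the bi-partition is isolated in the sense of
\cite{S-W1}. The smallest matrix with $a\ge1$ is $C=\mat1211$. It has two Berg
partitions and one more polygonal partition. To write it down take, up to scaling,
$L=\{(r-r'\sqrt2,\,r+r'\sqrt2): r,r'\in\Z\}$, $\lambda=1+\sqrt2$, $\mu=1-\sqrt2$.
Then
\[
R_1=[-1,0]\times W,\qquad R_2=W\times[0,1],\qquad
W=[0,\sqrt2-1]\cup[\sqrt2,\sqrt2+1].
\]

Summing over the connectivity matrices gives the total for an automorphism.
For $\mat N110$ the matrices are $C=\mat{b}{ab+1}{1}{a}$ with $a+b=N$, $b\ge1$
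(\cite[Section 5]{S-W1}). Here $M=\mat0110$ and $K=(N+1)\binom Na$, and $\theta=1$
exactly when $a$ and $b$ are even. The number of all nonequivalent polygonal
two-element Markov partitions is therefore
\[
\begin{cases}
\frac12(N+1)(2^N-1), & N\text{ odd},\\[1mm]
\frac12\bigl((N+1)(2^N-1)+2^{N/2}-1\bigr), & N\text{ even}.
\end{cases}
\]

\section{Partitions with fractal boundary}\label{sec6}

We return to arbitrary rectangles.

\begin{theorem}\label{unit}
A two-element Markov partition is polygonal if and only if the determinant of its
digit matrix is a unit of $\Lambda$.
\end{theorem}

\begin{proof}
One direction is in Lemma~\ref{poly}. For the other we first find a nonzero row
$g\in\Lambda^2$ with
\begin{equation}\label{rel}
g_1^u*\one_{U_1}+g_2^u*\one_{U_2}=0 .
\end{equation}
Compare the tilings of two generic vertical lines at a small distance $\delta$. By
equidistribution, the tiles which occur in one of them only have the density
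$\sum_i|S_i\,\triangle\,(S_i-\delta)|$. It is positive, and it tends to $0$ with
$\delta$. So for a small $\delta$ there are infinitely many such tiles, separated
into finite groups by intervals free of them. Each group gives a relation
\eqref{rel}.

The Fourier transforms of $\one_{U_i}$ are nonzero entire functions. Hence all
relations \eqref{rel} are multiples of $f^\perp$, for one coprime pair $f$, and
\[
\widehat{\one_{U_i}}(t)=\phi(t)\,\widehat{f_i^u}(t),\qquad i=1,2,
\]
with a meromorphic $\phi$. The row $(f^D)^\perp$ is a relation for
$\lambda U_1,\lambda U_2$, so by \eqref{sub} $(f^D)^\perp B=\kappa f^\perp$ with
$\kappa\in\Lambda$. If $B$ is invertible over $\Lambda$, then $\kappa$ divides both
entries of $f^D$, and it is a unit. By \eqref{perp}, $Bf$ is then a unit multiple
of $f^D$. The Fourier transform of \eqref{sub} becomes
\[
|\lambda|\,\phi(\lambda t)=\pm e^{i\gamma t}\phi(t)
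\]
with a real $\gamma$. The function $\psi(t)=e^{-i\gamma t/(\lambda-1)}\phi(t)$
satisfies $|\lambda|\psi(\lambda t)=\pm\psi(t)$, and its Laurent series at $0$
shows that it is a multiple of $1/t$. So the derivative of $\one_{U_i}$ is a finite
combination of point masses, and $U_i$ is a finite union of intervals.

The digit matrix of the dual partition is obtained from $B^T$ by the automorphism
$[d]\mapsto[-D^{-1}d]$. Hence the same holds for $S_i$.
\end{proof}

For the next count we use the following known result. Let $\lambda>1$, and let
$W_1,W_2$ be words in the letters $1,2$, where $W_i$ contains the letter $j$
exactly $c_{ij}$ times. Let $\mathcal D_{ij}$ consist of the vectors
$r_1e_1+r_2e_2$, one for each occurrence of $j$ in $W_i$, where $r_1,r_2$ count the
letters $1,2$ before this occurrence. Let $S_1,S_2$ be the unique nonempty compact
sets with
\begin{equation}\label{ifs}
S_j=\bigcup_i\ \bigcup_{d\in\mathcal D_{ij}}(\mu S_i-d^s).
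\end{equation}
{\it Then the sets $S_i\times[0,e_i^u]$ are rectangles, and their $L$-translates
tile the plane.} The regularity of the Rauzy fractals $S_i$ is proved in
\cite{Si-Wa}. The tiling property is equivalent to the coincidence condition of
\cite{I-R}, and to pure discrete spectrum \cite{B-K}. For two letters it holds by
\cite{B-D} and \cite{H-S}.

\begin{theorem}\label{words}
The number of nonequivalent Markov partitions with the connectivity matrix
$C=\mat klmn$, in which $U_1$ and $U_2$ are intervals, is
\[
\frac12\left(\binom{k+l}{k}\binom{m+n}{m}+\theta\,\pi(k,l)\,\pi(m,n)\right).
\]
If $S_1$ and $S_2$ are to be intervals instead, $C$ is replaced by $C^T$.
\end{theorem}

\begin{proof}
For a normalized partition of this kind, read the tiling of the interval
$\lambda U_i$ from the bottom to the top. This gives a word $W_i$ with $c_{ij}$
letters $j$. We show that translation classes correspond one-to-one to such pairs
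of words.

In one of the two words the letters $1$ and $2$ are adjacent. So we can choose
$R_1,R_2$ in their $L$-orbits with a common lower end $\gamma$ of $U_1,U_2$. The
lower end of $\lambda U_1$ lies in $\gamma+L^u$, hence $(\lambda-1)\gamma\in L^u$.
A translation from $\widehat L$ now makes $U_i=[0,e_i^u]$. The terms of $B_{ij}$ are
then given by the set $\mathcal D_{ij}$ defined above, translated by $De_i$ if
$\lambda<0$. The sides $S_j$ satisfy \eqref{ifs} with these digits. So the words
determine the class.

Conversely, given the words, define the digits and the sets $S_j$ in this way.
Iterating once, we see that $S_1,S_2$ satisfy \eqref{ifs} for $D^2$ and the words
read from $\lambda^2U_i=[0,\lambda^2e_i^u]$. By the quoted result the rectangles
$S_i\times U_i$ form a partition. Each $DR_i$ is covered by the tiles $R_j+d$,
with $d$ a digit, and for them $\mu S_i\subset S_j+d^s$ and
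$\lambda U_i\supset U_j+d^u$. No other tile can overlap $DR_i$, so the partition is
Markov.

There are $\binom{k+l}k\binom{m+n}m$ pairs of words, and $-I$ reverses both words.
A palindrome with the letter counts $k,l$ exists unless both are odd, and then
there are $\pi(k,l)$ of them. Since $\det C$ is odd, both rows of $C$ allow
palindromes exactly when $\|C\|$ is even. The formula follows from \eqref{half},
and the last statement from duality.
\end{proof}

\begin{corollary}
All two-element Markov partitions with the connectivity matrix $C$ are Berg
partitions if and only if $C$ has a zero entry. If $C$ is positive, some of them
are not even polygonal.
\end{corollary}

\begin{proof}
If $C$ has a zero entry then, with our ordering, $C=\mat k110$. The determinant
$\det B=-B_{12}B_{21}$ is a unit, so the partition is polygonal by
Theorem~\ref{unit}. As $C$ is symmetric, $v/u=q/p<1$ and $a=0$. By
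Theorem~\ref{main} we have a Berg partition.

If $C$ is positive, the number of pairs of words is at least
$(k+l)(m+n)>\|C\|-1$, which is the number of translation classes of Berg
partitions. The remaining pairs give partitions which are not polygonal, because by
Lemma~\ref{poly} a polygonal Markov partition with connected $U_1,U_2$ has
connected $S_1,S_2$.
\end{proof}

For a positive $C$ our counts leave out the nonpolygonal partitions which are
disconnected in both directions. Whether there are finitely many of them remains
open. The analogous statement fails for the expanding map $x\mapsto3x$, where the
digit sets $\{0,1,3r+2\}$ give infinitely many self-similar tiles \cite{Ke}.

\end{document}
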